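# Church's type theory with quotation and evaluation: a correction and a short proof of soundness and completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farmer's main theorem on the logic CTT<sub>qe</sub> says that its proof system is sound for all formulas and complete for formulas without evaluations. We show that this is false as stated. The proof system is inconsistent, and no finitary proof system has both properties for the given semantics. We then repair the calculus, enlarge the class of models, and give a short self-contained proof of the corrected theorem. Soundness holds for the original models as well, and completeness extends to theories whose axioms contain evaluations.

## 1. Introduction

### Previous results

Farmer [5] adds quotation and evaluation to Andrews' type theory $\mathcal Q_0$ [1]. His main theorem has two halves, in which $\models$ refers to his *general models*.

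* **(S)** If $T\vdash A$, then $T\models A$ [5, Theorem 7.3.1, which also covers deductions from hypotheses].
* **(C)** If $T$ and $A$ are eval-free and $T\models A$, then $T\vdash A$ [5, Theorem 8.1.2].

The only argument I know is Farmer's. It checks the axioms one by one, and for (C) it appeals, through an auxiliary logic, to the completeness proof of Henkin [7] and Andrews [1, 5502]. Henkin completeness has recently been machine-checked [2, 3], for logics without evaluation. I know of no published correction to (S) or (C).

All references to [5] are to the arXiv text dated 3 March 2018. I have not compared the author's later copy, dated January 2021.

### What is new

I do not prove (S) and (C) together as printed, because that statement is false. Axiom B4.8 has an evident misprint ($x=v$ for $y=v$), which we correct throughout. Two substantive obstacles remain.

**Theorem 1.** The calculus of [5] proves every formula. Thus (C) holds for it trivially, and (S) fails.

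**Theorem 2.**

(a) No calculus in which each proof uses only finitely many axioms of the theory satisfies both (S) and (C).

(b) True second-order arithmetic reduces effectively to the validity of eval-free sentences in general models.

So both the calculus and the semantics must change. Section 2 defines a *repaired calculus*, in which axiom B13 becomes a rule, and *weak models*, which may contain nonstandard syntax trees.

**Theorem 3 (corrected main theorem).** Let $\vdash$ denote provability in the repaired calculus, and let $T$ be any theory, in a language of any cardinality.

(a) Every general model is a weak model.

(b) If $T\vdash A$, then $A$ is valid in every weak model of $T$. If $T,\mathcal H\vdash A$, then in these models $A$ is true under every assignment that satisfies $\mathcal H$.

(c) If $A$ is eval-free and valid in every weak model of $T$, then $T\vdash A$.

Parts (a) and (b) give all of (S) for the repaired calculus, with Farmer's semantics unchanged. Part (c) is (C) for the larger class of models, without the assumption that $T$ is eval-free.

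The simplifying idea is to treat a quotation as a constant, and an evaluation as an opaque expression in which *every* variable is free. The proof needs no deduction theorem, auxiliary logic, syntactic law of disquotation, or transfinite extension of the language. It assumes no result from [1] or [5].

Several ingredients are borrowed. The derivation of the truth tables follows [1, §52], the term model is Henkin's, and the ultraproduct argument is the usual proof of compactness. Weak models are patterned on the normal general models of Farmer's earlier logic [6], and he notes the need for nonstandard constructions in [4, §3.3]. The treatment of expressions that depend on all variables is in the spirit of lambda abstraction algebras [8].

## 2. The logic and its repair

### Syntax

Types are built by $\to$ from $\iota$, $o$ and $\epsilon$. There are denumerably many variables of each type. The expressions are:

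* variables, constants, applications and abstractions;
* quotations $\ulcorner A\urcorner$, of type $\epsilon$, where $A$ is *eval-free*, that is, contains no evaluation;
* evaluations $[\![A]\!]_\beta$, of type $\beta$, where $A$ has type $\epsilon$.

Officially the subscript of an evaluation is an expression that serves only to fix the type. Formulas are expressions of type $o$. A theory $T=(L,\Gamma)$ is a language together with a set of its formulas. Proofs in $T$ are written in $L$.

Equality is a constant at each type. With $\top$ the equation $(=_o)=(=_o)$, the other logical symbols are defined by

$$
\begin{aligned}
\forall x.A&:=((\lambda x.\top)=(\lambda x.A)), &\bot&:=\forall x_o.x,\\
\wedge&:=\lambda x\lambda y.((\lambda g.g\top\top)=(\lambda g.gxy)), &\neg A&:=(\bot=A),\\
\supset&:=\lambda x\lambda y.(x=(x\wedge y)),
\end{aligned}
$$

and $\vee,\exists,\ne$ are defined from these as usual. Farmer's formula $\neg\textsf{IS-EFFECTIVE-IN}(x,B)$ will be written

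$$\mathrm{Ind}(x,B):=\neg\exists z.((\lambda x.B)z\ne B),\qquad z\text{ a variable other than }x.$$

Call constants and quotations *atoms*. No variable is free in an atom. **We declare every variable free in an evaluation**, and use the usual clauses for variables, application and abstraction. On eval-free expressions this agrees with [5].

*Constructions* are the terms generated from quoted variables and quoted constants by the binary constants $\mathsf{app},\mathsf{abs}$ and the unary constant $\mathsf{quo}$. The construction $\mathcal E(A)$ is the syntax tree of an eval-free $A$, with these three constants marking application, abstraction and quotation.

### The printed calculus

The *core axioms*, numbered as in [5], are the following.

| | |
|---|---|
| A1 | $(g\top\wedge g\bot)=\forall x.gx$ |
| A2 | $(x=y)\supset(hx=hy)$, with $hx$ of type $o$ |
| A3 | $(f=g)=\forall x.(fx=gx)$ |
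| A4.1, A4.3, B9 | $(\lambda x.a)N=a$, for $a$ an atom or a variable other than $x$ |
| A4.2 | $(\lambda x.x)N=N$ |
| A4.4 | $(\lambda x.BC)N=((\lambda x.B)N)((\lambda x.C)N)$ |
| A4.5 | $(\ast)$, if $N$ is eval-free without $y$ free, or $B$ is eval-free without $x$ free |
| A4.6 | $(\lambda x.\lambda x.B)N=\lambda x.B$ |
| B11.1 | $(\lambda x.E)x=E$, for $E$ an evaluation |
| B12 | $\mathrm{Ind}(x,B)$, for $B$ eval-free without $x$ free |
| B13 | $(\mathrm{Ind}(y,N)\vee\mathrm{Ind}(x,B))\supset(\ast)$ |

Here $(\ast)$ is the equation

$$(\lambda x.\lambda y.B)N=\lambda y.((\lambda x.B)N),\qquad x,y\text{ distinct}.\tag{$\ast$}$$

Rule R infers, from $M=N$ and $C$, the result of replacing one occurrence of $M$ in $C$ by $N$. The occurrence may lie under a $\lambda$. It may not lie inside a quotation, be a binding occurrence, or be the subscript of an evaluation.

We call the remaining axioms the *specification*:

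* B1–B5 and B7 say that the constructors are injective with disjoint ranges. They also give recursion clauses for the predicates "is a variable", "is a constant", "is an expression" (written $\mathsf{expr}^\alpha$ at type $\alpha$), "is a proper subexpression of" ($\sqsubset$), and "is free in" ($\mathsf{free}$).
* B6 is induction along $\sqsubset$.
* B8 states the recursion clauses of $\mathcal E$ for quotations.
* The evaluation axioms are:

| | |
|---|---|
| B10.1–2 | $[\![\ulcorner a\urcorner]\!]_\alpha=a$, for $a$ a variable or constant of type $\alpha$ |
| B10.3 | $(\mathsf{expr}^{\alpha\to\beta}A\wedge\mathsf{expr}^\alpha B)\supset[\![\mathsf{app}\,A\,B]\!]_\beta=[\![A]\!]_{\alpha\to\beta}[\![B]\!]_\alpha$ |
| B10.4 | $(\mathsf{expr}^\beta A\wedge\neg\mathsf{free}\ulcorner x\urcorner\ulcorner A\urcorner)\supset[\![\mathsf{abs}\ulcorner x\urcorner A]\!]_{\alpha\to\beta}=\lambda x.[\![A]\!]_\beta$ |
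| B10.5 | $\mathsf{expr}^\epsilon A\supset[\![\mathsf{quo}\,A]\!]_\epsilon=A$ |
| B11.2 | $(\mathsf{expr}^\beta M\wedge\neg\mathsf{free}\ulcorner x\urcorner M)\supset(\lambda x.[\![B]\!]_\beta)A=[\![M]\!]_\beta$, where $M$ is $(\lambda x.B)A$ |

Deductions from hypotheses $\mathcal H$ start from $\mathcal H$ and the theorems of $T$, and use Rule R′. This is R with a side condition for each binder $\lambda x$ above the replaced occurrence: one must derive either $\mathrm{Ind}(x,M=N)$, or $\mathrm{Ind}(x,H)$ for all $H\in\mathcal H$.

### The repaired calculus

We make three changes.

1. **B13 becomes a rule.** From either of the theorems $\mathrm{Ind}(y,N)$ and $\mathrm{Ind}(x,B)$, infer $(\ast)$.
2. The side conditions of R′ must likewise be theorems of $T$, derived without hypotheses.
3. We add to the specification the axiom
 $$(A=B)\supset([\![A]\!]_\beta=[\![B]\!]_\beta),\tag{Ev}$$
 with any two subscripts of type $\beta$. This is the implication form of Farmer's congruence rule for evaluation [5, Lemma 6.1.2(4)].

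### Models

A *structure* has nonempty domains $D_\alpha$, where $D_o$ is the set of the two truth values and $D_{\alpha\to\beta}$ is a set of functions from $D_\alpha$ to $D_\beta$. It gives each expression $B$ of type $\alpha$ a value $V_\varphi(B)\in D_\alpha$ under each assignment $\varphi$. We require that the values of atoms do not depend on $\varphi$, that $=$ denotes identity, and that

$$V_\varphi(x)=\varphi(x),\qquad V_\varphi(BC)=V_\varphi(B)(V_\varphi(C)),\qquad V_\varphi(\lambda x.B)(d)=V_{\varphi[x\mapsto d]}(B).$$

A formula is *valid* in a structure if it is true under all assignments. A **weak model** is a structure for $L$ in which the specification axioms in $L$ are valid. It is a model *of $T$* if the members of $\Gamma$ are valid too.

In any structure, $V_\varphi(B)$ depends only on the values of the free variables of $B$. This follows by induction, the case of an evaluation being trivial by our convention. The connectives and quantifiers have their usual meanings. For $\wedge$, test the defining equation on the two projections.

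Farmer's **general models** are the structures for the full language in which:

* $D_\epsilon$ is exactly the set of constructions, and the syntactic constants have their literal meanings;
* $V_\varphi(\ulcorner A\urcorner)=\mathcal E(A)$;
* $V_\varphi([\![A]\!]_\beta)=V_\varphi(P)$ if $V_\varphi(A)=\mathcal E(P)$ with $P$ of type $\beta$, and otherwise it is a fixed element $d_\beta$.

Full function spaces over any nonempty $D_\iota$ give a general model: define $V$ by recursion, first on eval-free expressions and then on all expressions.

## 3. Derived rules

Fix $T$, and write $M\approx N$ for $T\vdash M=N$. This section uses only A1–A4, B9 and R, so it applies to both calculi.

Rewriting A4.2 by itself gives $N\approx N$. In particular, $\top$ is a theorem. By R, the relation $\approx$ is then an equivalence that respects application, abstraction and theoremhood.

**Lemma 4.**

(a) On eval-free expressions, $\approx$ contains $\alpha\beta$-conversion and is closed under capture-avoiding substitution. Moreover $(M=M)\approx\top$.

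(b) Eval-free instances of propositional tautologies are theorems, where $=$ on type $o$ counts as a connective.

(c) An arbitrary formula $C$ is a theorem if and only if $C\approx\top$. If $C$ and $C'$ are theorems, so are $C\wedge C'$, $\forall x.C$ and $(\lambda x.C)N$. If $C$ and $C\supset A$ are theorems and $A$ is eval-free, then $A$ is a theorem.

(d) Let $K,P,Q$ be eval-free and not contain the variable $w$. If $K\supset(Pw=Qw)$ is a theorem, so is $K\supset(P=Q)$.

*Proof.* (a) By induction on $B$, axioms A4 and B9 give $(\lambda x.B)N\approx B[N/x]$ whenever no variable is captured. Such substitutions can therefore be made in provable equations. Putting $g:=f$ and $g:=\lambda y.fy$ in A3 gives

$$(f=f)\ \approx\ \forall x.(fx=fx)\ \approx\ (f=\lambda y.fy),$$

so all three formulas are theorems. The third, with $f:=\lambda u.B$ and $y$ new, gives $\lambda u.B\approx\lambda y.B[y/u]$. Thus bound variables can be renamed, and capture can always be avoided. The second says $\lambda x.\top\approx\lambda x.(fx=fx)$. Put $f:=\lambda y.y$ and apply both sides to $M$ to get $\top\approx(M=M)$.

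(b) By (a) and the definition of $\wedge$, we have $\top\wedge\top\approx\top$. For eval-free $C$, axiom A1 gives

$$C[\top/p]\wedge C[\bot/p]\ \approx\ \forall p.C.\tag{1}$$

This justifies *proof by cases* for eval-free equations. Suppose $M\approx N$ holds after each of the substitutions $p:=\top$ and $p:=\bot$. Then (1) shows that $\forall p.(M=N)$ is a theorem, that is, $\lambda p.\top\approx\lambda p.(M=N)$. Applying both sides to $p$ gives $M\approx N$.

We now derive the truth tables. Unfolding $\supset$ in A2 gives

$$(x=y)\ \approx\ (x=y)\wedge(hx=hy).\tag{2}$$

* Taking $C:=p$ in (1) gives $\top\wedge\bot\approx\bot$. By cases, $\top\wedge p\approx p$.
* Taking $C:=(\top=p)$ in (1) now gives $(\top=\bot)\approx\forall p.(\top=p)$. The right side is $\approx\bot$, by A3 with $f:=\lambda p.\top$ and $g:=\lambda p.p$. By cases, $(\top=p)\approx p$.
* In (2) put $x:=\lambda q.\top$, $y:=\lambda q.q$, $h:=\lambda f.fp$. This gives $\bot\approx\bot\wedge p$. By cases, also $p\wedge\bot\approx\bot$.
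* In (2) put $x:=\bot$, $y:=\top$, $h:=\lambda q.(q=\bot)$. This gives $(\bot=\top)\approx(\bot=\top)\wedge\bot\approx\bot$.

We have the tables for $=$ and $\wedge$, and hence for the connectives defined from them. By cases on each variable, every tautology is $\approx\top$. Now substitute.

(c) We have $\lambda p.(\top=p)\approx\lambda p.p$. Apply both sides to $C$. Since $\top=p$ contains no binder, A4.2–A4.4 give $(\top=C)\approx C$, even if $C$ contains evaluations. This proves the first claim. The others follow on replacing $C$ and $C'$ by $\top$.

(d) For eval-free $B$, cases on a new variable $p$ give $\forall w.(p\supset B)\approx(p\supset\forall w.B)$. Take $B$ to be $Pw=Qw$, substitute $K$ for $p$, and use (c) and A3. ∎

## 4. The printed theorem is false

**Proof of Theorem 1.** Take distinct variables $x,y,z$ of type $o$, with $z$ the auxiliary variable of $\mathrm{Ind}$. Axiom B13, with $B:=x\vee y$ and $N:=y$, is

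$$\bigl(\mathrm{Ind}(y,y)\vee\mathrm{Ind}(x,x\vee y)\bigr)\supset\bigl((\lambda x.\lambda y.x\vee y)\,y=\lambda y.((\lambda x.x\vee y)\,y)\bigr).$$

Substitute $\top$ for the free occurrences of $y$, and simplify by Lemma 4. The second disjunct becomes

$$\neg\exists z.((z\vee\top)\ne(x\vee\top))\ \approx\ \top.$$

The conclusion becomes

$$\bigl((\lambda y.\top\vee y)=(\lambda y.y\vee y)\bigr)\ \approx\ \bigl((\lambda y.\top)=(\lambda y.y)\bigr).$$

Hence $\lambda y.\top\approx\lambda y.y$. Applying both sides to any formula $C$ gives $\top\approx C$, so $C$ is a theorem. General models exist and falsify $\bot$, so (S) fails. ∎

The error in [5] is that B13 is justified by Lemma 7.1.3, which assumes that $\mathrm{Ind}$ is true under *all* assignments. The antecedent of B13 gives its truth under only one.

The printed Rule R′ has the same defect. From the hypotheses $x$ and $y$ one derives $(x\vee y)=\top$ and its side conditions for both $x$ and $y$, since each becomes a theorem when $\top$ is put for $x$ and $y$. Then R′ yields the false equation $(\lambda x\lambda y.x\vee y)=(\lambda x\lambda y.\top)$.

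**Proof of Theorem 2.** (a) Let $\Gamma$ consist of the sentences "there are at least $n$ individuals", for all $n$, together with

$$\exists u_\epsilon\,\exists f_{\epsilon\to\iota}\,\forall z_\iota\,\exists v_\epsilon.\,(v\sqsubset u\wedge fv=z).$$

A construction has finitely many subexpressions, so in a general model this last sentence forces $D_\iota$ to be finite. Thus the eval-free theory $\Gamma$ has no general model, and (C) gives a proof of $\bot$ from it. The finitely many members of $\Gamma$ used in the proof hold in the full model over a large enough finite $D_\iota$. This contradicts (S).

(b) We first show that in every general model, $D_{\epsilon\to o}$ contains every countable set $S$ of constructions. The empty set is the value of $\lambda w.\bot$. Otherwise, fix a variable $v$ of type $\epsilon$, and let $\varphi$ map the other variables of that type onto $S$. The function $F=V_\varphi(\lambda v.[\![v]\!]_\epsilon)$ lies in $D_{\epsilon\to\epsilon}$, and $F(\ulcorner y\urcorner)=\varphi(y)$ for each of those variables $y$. So $S$ is the value of

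$$\lambda w.\exists u.(\textsf{is-var}^\epsilon u\wedge u\ne\ulcorner v\urcorner\wedge gu=w)$$

when $g$ is assigned $F$.

It follows that $\{\mathsf{quo}^n\ulcorner v\urcorner:n\ge0\}$ is definable, as the least member of $D_{\epsilon\to o}$ that contains $\ulcorner v\urcorner$ and is closed under $\mathsf{quo}$. With $\mathsf{app}$ as a pairing function, every relation on this copy of $\mathbb N$ is coded in $D_{\epsilon\to o}$. Relativizing quantifiers therefore translates each second-order sentence about $(\mathbb N,0,\mathrm{succ})$ into an eval-free sentence that has the same truth value in every general model. ∎

Part (a) locates the second error, in [5, Lemma 8.1.1(2)]: Henkin's construction need not produce the standard $D_\epsilon$.

Part (b) shows that, for an effectively presented language, restricting to the empty theory or adding an $\omega$-rule would not help. The theorems of an effective calculus with an $\omega$-rule form a $\Pi^1_1$ set. By Tarski's theorem, second-order arithmetical truth is not definable in second-order arithmetic at all.

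## 5. Soundness

From now on $\vdash$ refers to the repaired calculus. In every structure,

$$V_\varphi((\lambda x.B)N)=V_{\varphi[x\mapsto V_\varphi(N)]}(B).\tag{3}$$

**Proof of Theorem 3(a).** In a general model, B1–B5, B7 and B8 hold by the definitions of constructions, of $\mathcal E$ and of the syntactic predicates. B6 holds because $\sqsubset$ is well founded. Ev and B10.1–2 are immediate from the clause for evaluation. For each remaining axiom, assume that its antecedent is true at $\varphi$.

* **B10.3.** The values of $A$ and $B$ are $\mathcal E(P)$ and $\mathcal E(Q)$ for some $P,Q$. Both sides have value $V_\varphi(PQ)$.
* **B10.4.** Since $x$ is not free in $A$, the expression $A$ has the same value $\mathcal E(P)$ at every $\varphi[x\mapsto d]$. Both sides have value $V_\varphi(\lambda x.P)$.
* **B10.5.** The value of $A$ is some $\mathcal E(P)$. The left side has value $V_\varphi(\ulcorner P\urcorner)=\mathcal E(P)$.
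* **B11.2.** Let $\psi=\varphi[x\mapsto V_\varphi(A)]$. By (3), $V_\psi(B)=V_\varphi(M)=\mathcal E(P)$ for some $P$ without $x$ free. The two sides have values $V_\psi(P)$ and $V_\varphi(P)$, which agree. ∎

**Proof of Theorem 3(b).** Fix a weak model of $T$. A1–A3 hold because there are two truth values, $=$ is identity, and elements of function type are functions. Every other core axiom of the repaired calculus, except A4.5, follows at once from (3) and the fact that values depend only on free variables.

For A4.5 and rule B13, note that each side of $(\ast)$ sends $d$ to $V_{\varphi[y\mapsto d][x\mapsto a]}(B)$. On the left $a=V_\varphi(N)$, and on the right $a=V_{\varphi[y\mapsto d]}(N)$. So $(\ast)$ is valid if the value of $N$ never depends on $y$, or that of $B$ never depends on $x$. This covers A4.5. It also covers rule B13, because validity of $\mathrm{Ind}(x,B)$ means that $V_\varphi(B)=V_{\varphi[x\mapsto\varphi(z)]}(B)$ for all $\varphi$, and the right side does not depend on $\varphi(x)$.

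For R and R′ we use the following fact. Replacing an occurrence of $M$ by $N$ preserves the value at $\varphi$, provided $M=N$ is true at every $\psi$ that differs from $\varphi$ only at variables bound above the occurrence. This follows by induction on the surrounding expression, using Ev at evaluations. Hence R preserves validity.

For R′, argue by induction on the deduction. Let $\varphi$ satisfy $\mathcal H$, and pass from $\varphi$ to such a $\psi$ in two stages. First change the variables on which no hypothesis depends. The hypotheses stay true, so $M=N$ is true by the induction hypothesis. Then change the remaining variables. By the side conditions, $M=N$ does not depend on these, so it is true at $\psi$. ∎

## 6. Completeness

We need three conversions for arbitrary expressions.

**Lemma 5.**

(a) $(\lambda x.M)x\approx M$.

(b) If $x$ is not free in $M$, then $(\lambda x.M)N\approx M$ for all $N$, and $\mathrm{Ind}(x,M)$ is a theorem.

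(c) If $y$ is not free in $N$, then $(\ast)$ is a theorem.

*Proof.* (a) Use induction on $M$, with A4, B9 and B11.1.

(b) The first claim implies the second: by Lemma 4(c), the equation $(\lambda x.M)z=M$ inside $\mathrm{Ind}(x,M)$ may be replaced by $\top$. Now use induction on $M$, which cannot be an evaluation. If $M$ is $\lambda y.B$ with $y\ne x$, the induction hypothesis gives $\mathrm{Ind}(x,B)$. By rule B13,

$$(\lambda x.M)N\approx\lambda y.((\lambda x.B)N)\approx M.$$

The other cases follow from A4 and B9.

(c) Apply (b) and rule B13. ∎

**Proof of Theorem 3(c).** Let $A$ be eval-free and not a theorem. Steps 1–3 construct, for any one theorem $C$, a structure in which $C$ is valid and $A$ is not. Step 4 combines these structures.

**Step 1: remove the evaluations.** Let $\bar x$ list the finitely many variables written in $C\supset A$, with abbreviations unfolded. Write $C=C[E_1,\dots,E_k]$, where the $E_j$ are the distinct outermost evaluations in $C$. Choose distinct new variables $e_j,z_j$ of the type of $\lambda\bar x.E_j$. Define the eval-free formulas

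$$H:=\forall\bar x.\,C[e_1\bar x,\dots,e_k\bar x],\qquad G:=(H\supset A).$$

*We claim that $G$ is not a theorem.*

We would like to substitute $\lambda\bar x.E_j$ for $e_j$, but $e_1,\dots,e_k$ are themselves free in that expression. So we first substitute them away. Put

$$s(M):=(\lambda e_1.\cdots((\lambda e_k.M)z_k)\cdots)z_1,\qquad N_j:=\lambda\bar x.\,s(E_j).$$

None of $\bar x,e_1,\dots,e_k$ is free in $N_j$.

By Lemma 4(c), $s(C)$ is a theorem. Push its $k$ new redexes inward as far as the $E_j$, innermost first, using A4 and B9. Axiom A4.5 applies because the arguments $z_j$ are new variables. Together with Lemma 5(a), this gives

$$s(C)\approx C[s(E_1),\dots,s(E_k)]\approx C[N_1\bar x,\dots,N_k\bar x].$$

So $H':=\forall\bar x.\,C[N_1\bar x,\dots,N_k\bar x]$ is a theorem.

Suppose $G$ were a theorem. We replace $e_1,\dots,e_k$ in it by $N_1,\dots,N_k$, one at a time. If $G'$ is the theorem obtained so far, then $(\lambda e_j.G')N_j$ is a theorem. This redex passes through applications by A4.4. It passes through the binders of $G$, all of which are among $\bar x$, by Lemma 5(c). It turns $e_j$ into $N_j$ by A4.2. By Lemma 5(b), it leaves atoms, other variables and the previously inserted $N_l$ unchanged.

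After $k$ steps we have the theorem $H'\supset A$. By Lemma 4(c), $A$ is a theorem. This contradiction proves the claim.

**Step 2: add witnesses.** Let $W$ be the countable set of eval-free expressions whose atoms are equality constants or occur in $G$. Enumerate the pairs $(P_m,Q_m)$ of members of $W$ that have a common function type. Define

$$K_0:=\neg G,\qquad K_{m+1}:=K_m\wedge\bigl((P_mw_m=Q_mw_m)\supset(P_m=Q_m)\bigr),$$

where $w_m$ is a variable not occurring in $K_m,P_m,Q_m$.

No $\neg K_m$ is a theorem. For $m=0$ this follows from Step 1. If $\neg K_{m+1}$ were a theorem, propositional logic would give the theorems $K_m\supset(P_mw_m=Q_mw_m)$ and $K_m\supset(P_m\ne Q_m)$. Lemma 4(d) would then give $\neg K_m$.

So $\{K_m:m\ge0\}$ is consistent, in the sense that no finite conjunction of its members has a provable negation. Extend it to a maximal consistent set $U$ of formulas in $W$. By Lemma 4(b) and (c), $U$ contains all theorems in $W$, and membership in $U$ obeys the truth tables. In particular, $H\in U$ and $A\notin U$.

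**Step 3: the term structure.** For $M,N\in W$, write $M\sim N$ if $(M=N)\in U$. This relation contains $\approx$ on $W$. By A2, if $M\sim N$, then for every formula $B\in W$,

$$B[M/y]\in U\iff B[N/y]\in U.$$

Taking $B$ to be suitable equations shows that $\sim$ is an equivalence that respects application.

Let $D_\alpha$ be the set of classes $[M]$ of type $\alpha$. At type $o$ there are two classes, $U$ and its complement, which we take as true and false. If $PM\sim QM$ for all $M$, the witnesses of Step 2 give $P\sim Q$. So, by recursion on types, we may identify $[P]$ with the function $[M]\mapsto[PM]$. Then $[=]$ is the identity relation.

For any expression $B$ of $L$, form $B^*$ by replacing its outermost evaluations. Replace $E_j$ by $c_j\bar x$, where $c_j$ is a new constant. Replace any other evaluation by a fixed new constant of its type.

For an assignment $\varphi$, let $\sigma_\varphi$ be the simultaneous capture-avoiding substitution that sends

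* each variable $y$ to a representative of $\varphi(y)$;
* each $c_j$ to $e_j$;
* every other atom outside $W$ to a fixed variable of its type.

Define $V_\varphi(B):=[B^*\sigma_\varphi]$. The choice of representatives does not matter, because $B^*\sigma_\varphi$ is $\alpha\beta$-convertible to a fixed member of $W$ applied to finitely many of them.

The map $*$ commutes with application and abstraction. So the clauses for a structure are immediate, except the one for abstraction, which follows from

$$((\lambda y.B^*)\sigma_\varphi)\,M\ \sim\ B^*\sigma_{\varphi[y\mapsto[M]]}.$$

For every $\varphi$, the value $V_\varphi(\forall\bar x.C)=[H]$ is true, so $C$ is valid. Under the assignment $y\mapsto[y]$, the value of $A$ is $[A]$, which is false.

**Step 4: all theorems at once.** Let $I$ be the set of nonempty finite sets of theorems. For $i\in I$, apply Steps 1–3 to the conjunction of $i$. This gives a structure $(D^i,V^i)$ in which all members of $i$ are valid, and an assignment $\psi^i$ that falsifies $A$.

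The sets $\{i:C\in i\}$, for $C$ a theorem, have the finite intersection property. Choose an ultrafilter containing them, and let $D_\alpha$ be the ultraproduct of the $D^i_\alpha$, with coordinatewise application. Then $D_o$ has two elements. Distinct elements of function type differ at some argument, chosen coordinatewise, so we may again regard them as functions.

Fix once and for all a representative $(d_i)_{i\in I}$ of each element $d$. For an assignment $\varphi$, put $\varphi_i(y):=\varphi(y)_i$, and define

$$V_\varphi(B):=\text{the class of }\bigl(V^i_{\varphi_i}(B)\bigr)_{i\in I}.$$

Since $(\varphi[y\mapsto d])_i=\varphi_i[y\mapsto d_i]$, all the clauses for a structure are inherited coordinatewise.

Each theorem is valid in almost every factor, and hence in this structure. The specification and $\Gamma$ consist of theorems, so we have a weak model of $T$.

Finally, let $\psi(y)$ be the class of $(\psi^i(y))_{i\in I}$. Being eval-free, $A$ has finitely many free variables, and $\psi_i$ agrees with $\psi^i$ on all of them for almost every $i$. Thus $A$ is false at $\psi$. ∎

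The completeness proof never uses the content of the specification. Theorem 3 therefore remains true if any further formulas valid in all general models are added to the specification.
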